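\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Rank and dimension of $p$-adic Lie groups]{On rank and
  dimension of compact $p$-adic Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $p$ be an odd prime and let $G$ be a compact $p$-adic Lie group
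  of dimension $n$ without non-trivial finite normal subgroups.
  Klopsch proved that the Sylow pro-$\ell$ subgroups of $G$ have rank
  $n$ for $\ell = p$ and rank at most $n$ for all other primes $\ell$,
  except that the bound is $3n/2$ when $\ell = 2$ and $p \equiv_4 1$.

  We derive the whole theorem from one elementary lemma on groups of
  prime power order, which we prove in full.  No classification of
  linear groups or of integral representations is needed.  For $p=2$
  the same argument shows that the Sylow pro-$2$ subgroups have rank
  at most $2n$, which is best possible.
\end{abstract}

\keywords{compact $p$-adic Lie group, rank, dimension, nilpotent group
  of class two}

\subjclass[2020]{20E18, 22E20, 20D15}

\maketitle

\section{Introduction}

By the work of Lazard, in the form presented in~\cite{DDMS}, every
compact $p$-adic Lie group $G$ has an open normal subgroup which is a
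uniformly powerful pro-$p$ group.  Such a subgroup needs exactly
$\dim(G)$ generators, and none of its closed subgroups needs more.
One would like to know how much of this persists in $G$ itself.

Write $d(H)$ for the least number of topological generators of a
profinite group~$H$.  The \emph{rank} $\rk(G)$ is the supremum of
$d(H)$ over the closed subgroups $H$ of $G$, and for a prime $\ell$
the \emph{$\ell$-rank} $\rk_\ell(G)$ is the rank of a Sylow pro-$\ell$
subgroup.  A finite direct factor can raise these numbers at will
without changing the dimension.  One therefore assumes that the
\emph{periodic radical} $\pi(G)$, the largest finite normal subgroup
of $G$, is trivial.  The purpose of this paper is to give a short
proof of the following theorem of Klopsch~\cite[Theorem~1.3]{Kl}.

\begin{thm}\label{thm:A}
  For $p$ odd, every compact $p$-adic Lie group $G$ with $\pi(G) = 1$
  satisfies
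  $$
  \max \{ \rk_\ell(G) \mid \text{$\ell>2$ prime} \} = \rk_p(G) =
  \dim(G)
  $$
  and
  $$
  \rk_2(G) \leq
  \begin{cases}
    \lfloor 3 \dim(G) / 2 \rfloor & \text{if $p \equiv_4 1$,} \\
    \dim(G) & \text{if $p \equiv_4 3$.}
  \end{cases}
  $$
\end{thm}

The proof occupies Sections~\ref{sec:two}--\ref{sec:sylow}.  In
Section~\ref{sec:rank} we add, for completeness, a deduction of the
resulting bounds for the rank itself~\cite[Theorem~1.4]{Kl}.

\begin{cor}\label{cor:B}
  In the situation of Theorem~\ref{thm:A}, put $n = \dim(G)$.  Then
  \begin{enumerate}
  \item[(1)] $\rk(G) \leq \max \{ n, \rk_2(G) \} + 1$;
  \item[(2)] if $G$ is prosoluble, $\rk(G) \leq \max \{ n+1, \rk_2(G)
    \}$;
  \item[(3)] if $p \equiv_4 3$, $\rk(G) \leq n+1$;
  \item[(4)] if $g^{p-1} \neq 1$ for all $g \in G \setminus \{1\}$,
    $\rk(G) = n$.
  \end{enumerate}
\end{cor}

\begin{rem}
  Our argument also gives a result for $p=2$, a case which is left
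  open in~\cite{Kl}.  By Proposition~\ref{pro:p}, a compact $2$-adic
  Lie group $G$ with $\pi(G) = 1$ has $\rk_2(G) \leq 2 \dim(G)$.  The
  direct powers of the pro-$2$ dihedral group, considered
  in~\cite{Kl}, attain this bound.  We do not decide whether rank and
  dimension agree for torsion-free compact $2$-adic Lie
  groups~\cite[Question~1.1]{Kl}.
\end{rem}

The original proof of Theorem~\ref{thm:A} has two separate parts.  For
$\ell \neq p$ it starts from the classification of the maximal
$\ell$-subgroups of $\GL_n(\Q_p)$ by Leedham-Green and
Plesken~\cite{LP}, and it computes the ranks of two families of
iterated wreath products.  For $\ell = p$ it reduces to just infinite
groups, which are treated differently according to whether they are
soluble or not.  Both parts use the classification of the
indecomposable integral representations of a group of prime
order~\cite{HR}.

We replace all of this by one reduction to groups of nilpotency class
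at most two, Lemma~\ref{lem:key}.  The argument for that lemma is not
new.  It goes back to Thompson~\cite{Th} and Laffey~\cite{La}, and it
was extended to a class of verbal subgroups by Gonz\'alez-S\'anchez
and Klopsch~\cite[Theorem~3.3]{GK}.  That it can be run with normal
subgroups is used in~\cite[Lemma~4.2]{Kl} for the insoluble case.  Our
contribution is to show that it suffices for every case of the
theorem.

For $\ell \neq p$ the lemma leaves us with an irreducible linear group
of class at most two, and a dimension count in the matrix algebra
finishes the proof.  For $\ell = p$ we apply the lemma to a single
large finite quotient.  This is modelled on the treatment of
torsion-free groups in~\cite[Section~2]{Kl}.  The difference is that
we keep track of normal subgroups of small exponent instead of
elements of small order, and these are exactly what the hypothesis
$\pi(G) = 1$ controls.

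\smallskip

\noindent \textit{Notation and standard facts.}  The letters $p$ and
$\ell$ stand for primes.  For $\ell \neq p$, we write $m(p,\ell)$ for
the multiplicative order of $p$ modulo~$\ell$.  We put $x^g =
g^{-1}xg$ and $[x,g] = x^{-1}x^g$.  Subgroups of profinite groups are
understood to be closed, and $H^q$ is the subgroup generated by the
$q$th powers in~$H$.  The rank of a profinite group is the supremum of
$d(H)$ over its open subgroups $H$, and also over the subgroups $H$ of
its finite continuous quotients~\cite[Proposition~3.11]{DDMS}.  If $U$
is a uniformly powerful pro-$p$ group of dimension $n$, then $U$ is
torsion-free, $\rk(U) = d(U) = n$, and the kernel of $\Aut(U) \to
\Aut(U/\Phi(U)) \cong \GL_n(\F_p)$ is a pro-$p$ group; see
\cite[Theorems~3.8 and~4.5, Proposition~5.5]{DDMS}.


\section{A normal subgroup of class at most two}\label{sec:two}

Put $q = \ell$ if $\ell$ is odd and $q = 4$ if $\ell = 2$, so that
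$\ell$ divides $\binom{q}{2}$.  For a finitely generated pro-$\ell$
group $P$ we define
$$
w(P) := P^q [P,P] \qquad \text{and} \qquad \delta(P) := \log_\ell
\lvert P : w(P) \rvert.
$$
The subgroup $w(P)$ is open and lies in the Frattini subgroup, so
$\delta(P)$ is an integer with $d(P) \leq \delta(P)$.  For $M
\trianglelefteq P$ we have $w(P/M) = w(P)M/M$ and $w(M) \leq M \cap
w(P)$, whence
\begin{equation}\label{equ:sub}
  \delta(P/M) \leq \delta(P) \leq \delta(P/M) + \delta(M).
\end{equation}

\begin{lem}\label{lem:key}
  Every finite $\ell$-group $P$ has a normal subgroup $N$ such that
  $w(N) \leq \Zen(N)$ and $\delta(N) \geq \delta(P)$.
\end{lem}

\begin{proof}
  Let $N \trianglelefteq P$, put $W := w(N)$, and suppose that $[W,N]
  \neq 1$.  It is enough to find $K \trianglelefteq P$ with $K < N$
  and $\delta(K) \geq \delta(N)$, for then we can descend from $N =
  P$.  Choose $L \trianglelefteq P$ of index $\ell$ in $[W,N]$.  As $L
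  \leq W$, we have $\delta(N/L) = \delta(N)$, so by~\eqref{equ:sub} we
  may look for $K$ modulo $L$.  Thus we may assume that $[W,N]$ has
  order $\ell$, and hence is central in $P$.

  The commutator map $W \times N \to [W,N]$ is now multiplicative in
  each variable.  Its two kernels are $W_0 := W \cap \Zen(N)$ and $K
  := \Cen_N(W)$.  Note that $K \trianglelefteq P$ and $W_0 \leq K <
  N$.  We obtain a non-degenerate pairing of the $\F_\ell$-vector
  spaces $W/W_0$ and $N/K$.  They therefore have the same order, so
  that
  $$
  \lvert K : W_0 \rvert = \lvert N : W \rvert.
  $$
  It remains to show that $w(K) \leq W_0$.  Since $w(K) \leq W$, this
  means that $w(K)$ commutes with each $g \in N$.

  The map $\varphi \colon K \to K \cap W$, $x \mapsto [x,g]$ is a
  homomorphism to an abelian group, because $K \cap W$ is central in
  $K$.  For $x \in K$ we have $[x,g^q] = 1$, as $g^q \in W$.  Since
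  $[\varphi(x),g]$ is central and of order dividing $\ell$, this gives
  $$
  1 = [x,g^q] = \prod_{i=0}^{q-1} \varphi(x)^{g^i} = \varphi(x)^q \,
  [\varphi(x),g]^{\binom{q}{2}} = \varphi(x)^q.
  $$
  Hence $\varphi$ is trivial on $K^q[K,K] = w(K)$, as required.
\end{proof}


\section{Generating $\ell$-subgroups of $\GL_n(\F_p)$}

In this section we obtain the upper bounds
in~\cite[Theorem~1.7]{Kl}.  For earlier results of this type,
including the bound $3n/2$, see Isaacs~\cite{Is} and Kov\'acs and
Robinson~\cite{KR}.  The count~\eqref{equ:count} below is a form of
the familiar degree formula for faithful irreducible characters of
groups of class two.

\begin{pro}\label{pro:linear}
  Let $\ell \neq p$, and suppose that $\ell$ is odd or $p \equiv_4 3$.
  Then every $\ell$-subgroup $P$ of $\GL_n(\F_p)$ satisfies $d(P) \leq
  \delta(P) \leq n/m(p,\ell)$.
\end{pro}

\begin{proof}
  We bound $\delta(P)$ by induction on $n$.  By Lemma~\ref{lem:key} we
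  may assume that $[P,P] \leq Z := \Zen(P)$, and of course that $P
  \neq 1$.  If $V := \F_p^n$ is a direct sum of two non-zero
  $P$-submodules, then the kernel $M$ of the action on the first acts
  faithfully on the second, and \eqref{equ:sub} and induction give the
  result.  By Maschke's theorem we may thus assume that $V$ is
  irreducible.

  By Schur's lemma, $Z$ spans a field $F \subseteq \End(V)$, say with
  $p^e$ elements.  So $Z$ is cyclic, and its order divides $p^e-1$.
  In particular, $e \geq m(p,\ell)$.  Put $k := \dim_F(V) = n/e$.  The
  group $P$ acts by conjugation on the $k^2$-dimensional $F$-space
  $\End_F(V)$.  Every $x \in P$ is a common eigenvector for this
  action, because $x^g = [x,g]x$ with $[x,g] \in F$.  Elements of
  distinct cosets of $Z$ have distinct eigenvalue functions $g \mapsto
  [x,g]$.  A set of coset representatives is therefore linearly
  independent, and
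  \begin{equation}\label{equ:count}
    \lvert P : Z \rvert \leq k^2, \qquad \ell^{\delta(P)} \leq \lvert
    P : Z^q \rvert \leq q k^2.
  \end{equation}

  If $\ell$ is odd, then $qk^2 < \ell^{k+1}$, and so $\delta(P) \leq k
  \leq n/m(p,\ell)$.

  Now let $\ell = 2$ and $p \equiv_4 3$.  Here $m(p,2) = 1$.  If $e
  \geq 2$, then $2^{\delta(P)} \leq 4k^2 \leq n^2$.  If $e = 1$, then
  $\lvert Z \rvert = 2$, so either $P = Z$ and $\delta(P) = 1$, or
  $[P,P] = Z$ and $2^{\delta(P)} \leq \lvert P : Z \rvert \leq n^2$.
  As $n^2 < 2^{n+1}$, we get $\delta(P) \leq n$ in each case.
\end{proof}

The remaining case follows from the case $p = 3$.

\begin{cor}\label{cor:linear}
  For $p$ odd, every $2$-subgroup $P$ of $\GL_n(\F_p)$ satisfies $d(P)
  \leq \lfloor 3n/2 \rfloor$.
\end{cor}

\begin{proof}
  Over an algebraically closed field of odd characteristic, every
  representation of a finite $2$-group is monomial; see \cite[\S8.5
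  and \S15.5]{Se}.  So we may regard $P$ as a group of monomial
  matrices over $\overline{\F}_p$.  Its diagonal subgroup $D$ lies in
  a product of $n$ finite cyclic groups, whence $d(D) \leq n$, and
  $P/D$ embeds in $\Sym(n)$.

  Put $k := \lfloor n/2 \rfloor$.  The subgroup $C_2 \wr \Sym(k)$ of
  $\Sym(n)$ has odd index $n!/(2^k k!)$, and so contains a copy of
  $P/D$.  But $C_2 \wr \Sym(k)$ is the group of monomial matrices in
  $\GL_k(\F_3)$.  Proposition~\ref{pro:linear} gives $d(P/D) \leq k$,
  and $d(P) \leq n + k$.
\end{proof}

The second paragraph reproves the known bound $\lfloor n/2 \rfloor$
for $2$-subgroups of $\Sym(n)$; cf.~\cite{KP}.


\section{Bounding the ranks of the Sylow subgroups}\label{sec:sylow}

Dicman's lemma \cite[14.5.7]{Ro} says that a finite,
conjugation-invariant set of elements of finite order generates a
finite subgroup.  Hence a profinite group $G$ with $\pi(G) = 1$ has
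the following property:
\begin{equation}\label{equ:dicman}
  \text{if $x \in G$ has finite order and $\Cen_G(x)$ is open, then
    $x = 1$.}
\end{equation}

\begin{pro}\label{pro:p}
  Let $G$ be a compact $p$-adic Lie group of dimension $n$ with
  $\pi(G) = 1$.  Then $\rk_p(G) \leq n$ if $p$ is odd, and $\rk_p(G)
  \leq 2n$ if $p = 2$.
\end{pro}

\begin{proof}
  We use the notation of Section~\ref{sec:two} with $\ell = p$.  Since
  the Sylow pro-$p$ subgroups of $G$ are open, it suffices to show
  that $p^{\delta(H)} \leq q^n$ for every open pro-$p$ subgroup $H$ of
  $G$.  Let $U$ be a uniformly powerful open normal subgroup of~$H$.

  For each open normal subgroup $V$ of $H$ with $V \leq U \cap w(H)$,
  let $X_V$ be the set of those $x \in H \setminus U$ for which the
  normal closure of $xV$ in $H/V$ has exponent dividing~$q^2$.  We
  claim that some $X_V$ is empty.  Each $X_V$ is a finite union of
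  cosets of $V$, hence closed, and $X_{V \cap V'} \subseteq X_V \cap
  X_{V'}$.  If the claim fails, compactness thus gives an element $x
  \notin U$ which lies in every $X_V$.  The normal closure of $x$ in
  $H$ then has exponent dividing $q^2$.  It meets the torsion-free
  open subgroup $U$ trivially, and so is finite.  This
  contradicts~\eqref{equ:dicman}.

  Fix $V$ with $X_V = \varnothing$, and put $P := H/V$.  Then
  $\delta(P) = \delta(H)$, and every normal subgroup of $P$ of
  exponent dividing $q^2$ lies in $U/V$.  Take $N \trianglelefteq P$
  as in Lemma~\ref{lem:key}.  The group $N' := [N,N]$ is central in
  $N$, and it has exponent dividing $q$, because $[x,y]^q = [x^q,y] =
  1$ for $x,y \in N$.  Let $E/N'$ be the kernel of the $q$th power map
  on the finite abelian group $N/N'$.  Then $E$ is normal in $P$ and
  has exponent dividing $q^2$.  Hence $E \leq U/V$, and $d(E) \leq
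  \rk(U) = n$.  The kernel and the cokernel of the power map have the
  same order, and $E/N'$ is abelian of exponent dividing $q$, so
  \[
  p^{\delta(H)} \leq \lvert N : w(N) \rvert = \lvert E/N' \rvert \leq
  q^n. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Put $n := \dim(G)$, and let $U$ be a uniformly powerful open normal
  pro-$p$ subgroup of $G$.  Since $d(U) = n$, Proposition~\ref{pro:p}
  gives $\rk_p(G) = n$.

  Let $S$ be a Sylow pro-$\ell$ subgroup of $G$, where $\ell \neq p$.
  Then $S \cap U = 1$, so $S$ is finite, and by~\eqref{equ:dicman} it
  acts faithfully on $U$.  As the kernel of $\Aut(U) \to \GL_n(\F_p)$
  is a pro-$p$ group, $S$ embeds in $\GL_n(\F_p)$.
  Proposition~\ref{pro:linear}, applied to all subgroups of $S$,
  yields
  \begin{equation}\label{equ:refined}
    \rk_\ell(G) \leq n/m(p,\ell) \leq n \qquad \text{if $\ell$ is odd
      or $p \equiv_4 3$,}
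  \end{equation}
  and Corollary~\ref{cor:linear} yields $\rk_2(G) \leq \lfloor 3n/2
  \rfloor$.
\end{proof}


\section{Passing to the rank}\label{sec:rank}

As in~\cite{Kl}, the step from Theorem~\ref{thm:A} to
Corollary~\ref{cor:B} rests on general results about finite groups.
Guralnick~\cite{Gu} and Lucchini~\cite{Lu89} proved, using the
classification of finite simple groups, that a finite group whose
Sylow subgroups are all $r$-generated is $(r+1)$-generated.  We also
need some information on the case of equality, which was analysed by
Lucchini~\cite{Lu90}.  Soluble groups are enough for us, and for them
we include a proof by the counting method of Gasch\"utz~\cite{Ga}.

\begin{lem}\label{lem:soluble}
  Let $r \geq 1$, and let $H$ be a finite soluble group with
  $\rk_\ell(H) \leq r < d(H)$ for all primes $\ell$.  Then some prime
  $\ell$ satisfies $\rk_\ell(H) = r$ and $\gcd(\lvert H \rvert,
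  \ell-1) > 1$.
\end{lem}

\begin{proof}
  Passing to a quotient, we may assume that all proper quotients of
  $H$ are $r$-generated.  Let $M$ be a minimal normal subgroup, of
  order $\ell^s$ say, and fix a generating $r$-tuple of $H/M$.  Its
  $\lvert M \rvert^r$ lifts to $H$ generate proper supplements to $M$,
  hence complements, and these are pairwise distinct.  If $K$ is one
  of them, there are thus at least $\lvert M \rvert^r$ cocycles $K \to
  M$.  Put $C := \Cen_K(M)$.  We have $C \neq K$, since otherwise
  these cocycles are homomorphisms and $H = K \times M$ maps onto an
  elementary abelian group of order $\ell^{r+1}$.

  A minimal normal subgroup of $K/C$ has order prime to $\ell$ and no
  non-trivial fixed points in $M$, so $H^1(K/C,M) = 0$.  By inflation
  and restriction, $\lvert \Hom_K(C,M) \rvert \geq \lvert H^1(K,M)
  \rvert \geq \lvert M \rvert^{r-1}$.  As $\lvert \End_K(M) \rvert
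  \leq \lvert M \rvert$, the group $C$ maps onto a direct product of
  $r-1$ copies of $M$.  The subgroup $C \times M$ now shows that $rs
  \leq \rk_\ell(H) \leq r$.  Hence $\rk_\ell(H) = r$ and $s = 1$, and
  $\lvert K/C \rvert$ divides $\ell - 1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
  If $n = 0$ then $G = 1$, so let $n \geq 1$.  We have to bound $d(H)$
  for a subgroup $H$ of a finite quotient of $G$.  Note that
  $\rk_\ell(H) \leq \rk_\ell(G)$ for all $\ell$.  Thus (1) and (3)
  follow from Theorem~\ref{thm:A} and the theorem of Guralnick and
  Lucchini.

  For (2), put $r := \max \{ n+1, \rk_2(G) \}$.  If $d(H) > r$, then
  Lemma~\ref{lem:soluble} gives an odd prime $\ell$ with $\rk_\ell(H)
  > n$, contrary to Theorem~\ref{thm:A}.

  In (4), the Sylow pro-$\ell$ subgroups of $G$ for $\ell \mid p-1$
  are finite, hence trivial.  So $\lvert H \rvert$ is prime to $p-1$.
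  In particular it is odd, and $H$ is soluble by the Feit--Thompson
  theorem~\cite{FT}.  For all other $\ell \neq p$ we have $\rk_\ell(H)
  \leq n/2$, by~\eqref{equ:refined}.  No prime satisfies the
  conclusion of Lemma~\ref{lem:soluble} with $r = n$, and therefore
  $d(H) \leq n$.  Since $\rk(G) \geq \rk_p(G) = n$, we obtain $\rk(G)
  = n$.
\end{proof}


\end{document}
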